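\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof.}}{\quad $\square$\par\vspace{3mm}}

\title{\bf The Bonamy--Bousquet conjecture on list coloring of graph powers holds for every maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$th power $G^k$ of a graph $G$ joins every two vertices at distance at most $k$. If $G$ has maximum degree $\Delta\ge3$, then greedy coloring shows that the list chromatic number of $G^k$ is at most the Moore bound $M_k=1+\Delta\sum_{i=0}^{k-1}(\Delta-1)^i$. In 2014, Bonamy and Bousquet conjectured that $k$ colors can be saved, apart from finitely many graphs. We prove this for every $k$ and every fixed $\Delta\ge 3$. We also show that about $(\Delta-1)^{k/4}$ colors can be saved whenever the diameter is at least $2k$. The savings known before, due to Pierron, were $k-2$ and about $(\Delta-1)^{k/12}$, both for ordinary coloring.
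\end{abstract}

\section{Introduction}

We consider finite simple graphs. For a graph $G$, let $d(u,v)$ be the distance between vertices $u$ and $v$, and let $B_t(v)=\{u\in V(G):d(u,v)\le t\}$. Distances are always measured in $G$. The \textit{$k$th power} $G^k$ has vertex set $V(G)$, and distinct vertices $u,v$ are adjacent in $G^k$ if $d(u,v)\le k$. Given a list $L(v)$ of colors for each vertex $v$, an \textit{$L$-coloring} is a proper coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. The \textit{list chromatic number} $\chi_l(G)$ is the least $\ell$ such that $G$ has an $L$-coloring whenever all lists have size $\ell$.

Throughout, $\Delta\ge 3$ is an integer and
$$M_t=1+\Delta\sum_{i=0}^{t-1}(\Delta-1)^i .$$
If $G$ has maximum degree at most $\Delta$, then $|B_t(v)|\le M_t$ for every $v$. Hence $\chi_l(G^k)\le M_k$.

How far can this bound be lowered for connected graphs? For $k=1$, the list version of Brooks' theorem \cite{ERT,Vizing} saves one color unless $G$ is complete. For $k=2$, Cranston and Rabern \cite{CR} saved two colors unless $G$ is a Moore graph, which confirmed a conjecture of Cranston and Kim \cite{CK}. For $k\ge3$, Bonamy and Bousquet \cite{BB} saved two colors for all graphs, and they proposed the following extension of Brooks' theorem.

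\begin{Conjecture}{\rm\cite{BB}}\label{conj}
Let $k\ge1$ and $\Delta\ge3$. All but finitely many connected graphs $G$ with maximum degree $\Delta$ satisfy $\chi_l(G^k)\le M_k-k$.
\end{Conjecture}

As in the theorems of \cite{Pierron}, we count the exceptions for each $\Delta$ separately. For $k=1$ this is forced by the complete graphs. A finite set of exceptions for all $\Delta$ at once would rule out, for large $\Delta$, graphs of diameter $k$ with more than $M_k-k$ vertices. That is a question about the degree--diameter problem \cite{MS}, and we do not settle it.

To our knowledge, the closest earlier work is that of Pierron \cite{Pierron}. For the ordinary chromatic number, and with finitely many exceptions, he saved $k-2$ colors, and also $\Theta((\Delta-1)^{k/12})$ colors. We prove Conjecture~\ref{conj} (see Theorem~\ref{key} and Corollary~\ref{cor}). We also raise the exponent from $k/12$ to $k/4$, and do so for list coloring (see Theorem~\ref{exp}).

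\section{Key idea}

To show that subcubic graphs are strongly $10$-edge choosable, Tang and Bi \cite{TB} applied the Combinatorial Nullstellensatz to a cycle of arbitrary length. They found the required coefficient by eliminating the variables in order along the cycle, so that only a small polynomial is carried from one step to the next. We use their method along a long shortest path.

\begin{Definition}
Let $P$ be a polynomial and let $J=x_{j_1}^{e_1}\cdots x_{j_t}^{e_t}$, where the exponents may be zero. Regard $P$ as a polynomial in $x_{j_1},\ldots,x_{j_t}$ whose coefficients are polynomials in the other variables. Following \cite{TB}, we write $\eta_J[P]$ for the coefficient of $J$.
\end{Definition}

\begin{Theorem}[Combinatorial Nullstellensatz \cite{Alon}]\label{CN}
Let $P\in\mathbb{C}[x_1,\ldots,x_n]$ and $J=x_1^{e_1}\cdots x_n^{e_n}$ satisfy $\deg(J)=\deg(P)$ and $\eta_J[P]\ne0$. If $S_i\subseteq\mathbb{C}$ and $|S_i|>e_i$ for each $i$, then $P$ is nonzero at some point of $S_1\times\cdots\times S_n$.
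\end{Theorem}

We take colors to be numbers. Let $W=v_1v_2\cdots v_n$ be a shortest $v_1$--$v_n$ path in $G$, and let $\varphi$ be an $L$-coloring of $G^k-V(W)$. Let $S(v_i)$ be the set of colors in $L(v_i)$ that $\varphi$ does not use on $B_k(v_i)$. Since $d(v_a,v_b)=|a-b|$, the graph polynomial of $G^k[V(W)]$ is
$$P_W=\prod_{\substack{1\le a<b\le n\\ b-a\le k}}(x_a-x_b).$$
Theorem~\ref{CN} gives the following.

\begin{Corollary}\label{CN1}
Let $J=x_1^{e_1}\cdots x_n^{e_n}$ satisfy $\deg(J)=\deg(P_W)$ and $\eta_J[P_W]\ne0$. If $|S(v_i)|>e_i$ for each $i$, then $\varphi$ extends to an $L$-coloring of $G^k$.
\end{Corollary}

With lists of size $M_k-k$, the sets $S(v_i)$ have sizes at least
$$1,\ 2,\ \ldots,\ k,\ k+1,\ \ldots,\ k+1,\ k,\ \ldots,\ 2,\ 1 .$$
In total this is $\binom{k+1}{2}$ less than Corollary~\ref{CN1} requires. The shortage occurs at the two ends of $W$, but we will make up for it in the interior. The elimination of variables turns out to be periodic with period $k+1$. As a result, one spare color at each of $\binom{k+1}{2}$ vertices is enough, however far apart they are, provided that their indices have prescribed residues modulo $k+1$.

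The spare colors come from precoloring pairs of nonadjacent vertices and coloring the rest greedily. This device goes back to Lov\'asz's proof of Brooks' theorem \cite{Lovasz}, and precoloring was applied to powers in \cite{Pierron}. The polynomial method was applied to squares in \cite{CR} and to powers of cycles in \cite{PW}.

\section{Known results}

The cases $k=1$ and $k=2$ of Conjecture~\ref{conj} follow from the next two theorems. We use them only for Corollary~\ref{cor}.

\begin{Theorem}{\rm\cite{ERT,Vizing}}\label{one}
If $G\ne K_{\Delta+1}$ is a connected graph with maximum degree $\Delta\ge3$, then $\chi_l(G)\le\Delta=M_1-1$.
\end{Theorem}

\begin{Theorem}{\rm\cite{CR}}\label{two}
If $G$ is a connected graph with maximum degree $\Delta\ge3$ and $G^2\ne K_{\Delta^2+1}$, then $\chi_l(G^2)\le\Delta^2-1=M_2-2$.
\end{Theorem}

Our main theorem covers all other values of $k$.

\begin{Theorem}\label{key}
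Let $k,\Delta\ge3$. If $G$ is a connected graph with maximum degree at most $\Delta$ and diameter at least $3k(k+1)^2$, then $\chi_l(G^k)\le M_k-k$.
\end{Theorem}

There are only finitely many connected graphs of bounded degree and bounded diameter. So Theorems~\ref{one}, \ref{two} and~\ref{key} give the following.

\begin{Corollary}\label{cor}
Conjecture~\ref{conj} holds for all $k\ge1$ and $\Delta\ge3$.
\end{Corollary}

When $k$ or $\Delta$ is large, we can save many more colors under a weaker condition on the diameter.

\begin{Theorem}\label{exp}
Let $k,\Delta\ge3$ and $r=\lfloor (k-1)/2\rfloor$. If $G$ is a connected graph with maximum degree at most $\Delta$ and diameter at least $2k$, then $\chi_l(G^k)\le M_k-\lfloor\sqrt{M_r}\rfloor+2$.
\end{Theorem}

\section{The proof of Theorem \ref{key}}

Put $M=M_k$, $m=\binom{k+1}{2}$ and $n=6(k+1)m=3k(k+1)^2$. Let all lists have size $M-k$.

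Attach a new leaf, with an arbitrary list of size $M-k$, to each vertex of degree $2$. The maximum degree stays at most $\Delta$, and the distances between old vertices do not change. So we may assume that $G$ has no vertex of degree $2$. Fix a path $W=v_1\cdots v_n$ that is a shortest path between its ends.

Let $\rho_1,\ldots,\rho_m$ be the nondecreasing sequence in which each $t\in\{0,\ldots,k-1\}$ occurs exactly $k-t$ times. A set $I=\{j_1,\ldots,j_m\}$ is \textit{admissible} if
$$k<j_1<\cdots<j_m\le n-k\qquad\text{and}\qquad j_h\equiv\rho_h \pmod{k+1}\quad\text{for all } h .$$
For such a set, define
$$\mu_i=\min\{i-1,\,n-i,\,k\},\qquad
e_i=\begin{cases}\mu_i & \text{if } i\notin I,\\ \mu_i+1=k+1 & \text{if } i\in I,\end{cases}
\qquad J=\prod_{i=1}^n x_i^{e_i}.$$
Then $\deg(J)=(kn-2m)+m=kn-m=\deg(P_W)$. We first compute $\eta_J[P_W]$. Then we find an admissible set whose vertices can all be given a spare color.

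Let $\mathcal{F}$ be the space of complex polynomials $F(y_1,\ldots,y_k)$ whose degree in $y_i$ is at most $k+1-i$ for each $i$. For $e\ge0$, define
$$(T_eF)(y_1,\ldots,y_k)=\eta_{x^e}\Big[F(x,y_1,\ldots,y_{k-1})\prod_{i=1}^k(x-y_i)\Big].$$
The degree of $T_eF$ in $y_i$ is at most $(k-i)+1$. Hence $T_e$ is a linear map from $\mathcal{F}$ to itself.

\begin{Claim}\label{period}
$T_k^{\,k+1}$ is the identity map on $\mathcal{F}$.
\end{Claim}

\begin{Proof}
Let $F\in\mathcal{F}$, and let $z_0,\ldots,z_k$ be the $(k+1)$th roots of unity in any order. Then
$$\prod_{i=1}^k(x-z_i)=\frac{x^{k+1}-1}{x-z_0}=\sum_{t=0}^k z_0^{\,t}x^{k-t}.$$
Since $F$ has degree at most $k$ in its first variable, it follows that
$$(T_kF)(z_1,\ldots,z_k)=F(z_0,\ldots,z_{k-1}).$$
Apply this identity to $F,T_kF,\ldots,T_k^{\,k}F$, shifting the order of the roots cyclically each time. We find that $H=T_k^{\,k+1}F-F$ vanishes at $(z_0,\ldots,z_{k-1})$. Thus $H\in\mathcal{F}$ vanishes at every $k$-tuple of distinct $(k+1)$th roots of unity.

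If the first $k-1$ entries of such a tuple are fixed, then the last entry can take two values. The degree of $H$ in $y_k$ is at most $1$. So the coefficient of each power of $y_k$ in $H$ vanishes at every $(k-1)$-tuple of distinct roots. Repeat this for $y_{k-1},\ldots,y_1$. At each step $y_i$ can take $k+2-i$ values and has degree at most $k+1-i$. Hence $H=0$.
\end{Proof}

\begin{Claim}\label{coef}
If $I$ is admissible, then $\eta_J[P_W]=\pm1$.
\end{Claim}

\begin{Proof}
Write $P_W=P(1)\cdots P(n-k)\cdot V$, where
$$P(a)=\prod_{b=a+1}^{a+k}(x_a-x_b),\qquad V=\prod_{n-k<a<b\le n}(x_a-x_b).$$
Let $F_0=1$, and let $F_i=T_{e_i}F_{i-1}$ for $1\le i\le n-k$. The variable $x_i$ occurs in no factor after $P(i)$. So induction on $i$ gives
$$\eta_{x_1^{e_1}\cdots x_i^{e_i}}\big[P(1)\cdots P(i)\big]=F_i(x_{i+1},\ldots,x_{i+k}).$$
The last $k$ exponents of $J$ are $k-1,\ldots,1,0$, and the corresponding monomial has coefficient $1$ in $V$. It is therefore enough to show that $F_{n-k}=\pm1$.

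For $1\le a\le k$ and $0\le b\le a$, let
$$Y_{a,b}=y_1^{\,b}\prod_{t=2}^{a}y_t^{\,a+1-t}\in\mathcal{F},$$
and let $Y_{0,0}=1$. The definition of $T_e$ gives
\begin{equation}\label{rules}
T_{k+1}Y_{a,b}=T_kY_{a,b-1}\quad(b\ge1),\qquad T_kY_{a,0}=Y_{a-1,a-1},\qquad T_k1=1 .
\end{equation}

For $1\le i\le k$ we have $e_i=i-1$, and induction on $i$ shows that
$$F_i=\pm\prod_{t=1}^k y_t^{\,\min\{i,\,k+1-t\}} .$$
Indeed, the exponent of the first variable in $F_{i-1}$ is $i-1$, so $T_{i-1}$ takes from $\prod_t(x-y_t)$ only the term $\pm y_1\cdots y_k$. In particular $F_k=\pm Y_{k,k}$. Since $k+1$ divides $j_1-1-k$, Claim~\ref{period} yields
$$F_{j_1-1}=T_k^{\,j_1-1-k}F_k=\pm Y_{k,k}.$$

We now prove the following by induction on $h$: if $a=k-\rho_h$, and $b$ is the number of indices $h'\ge h$ with $\rho_{h'}=\rho_h$, then $F_{j_h-1}=\pm Y_{a,b}$. We have just seen this for $h=1$. Suppose it holds for some $h<m$. By (\ref{rules}),
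$$F_{j_{h+1}-1}=T_k^{\,j_{h+1}-j_h-1}\,T_{k+1}F_{j_h-1}=\pm T_k^{\,j_{h+1}-j_h}\,Y_{a,b-1}.$$
If $b>1$, then $j_{h+1}-j_h\equiv0\pmod{k+1}$, and the right side is $\pm Y_{a,b-1}$ by Claim~\ref{period}. If $b=1$, then $j_{h+1}-j_h\equiv1\pmod{k+1}$, and the right side is $\pm T_kY_{a,0}=\pm Y_{a-1,a-1}$. In both cases the statement holds for $h+1$.

For $h=m$ we obtain $F_{j_m-1}=\pm Y_{1,1}$. Hence $F_{j_m}=\pm T_kY_{1,0}=\pm1$, and so $F_{n-k}=\pm1$ by (\ref{rules}).
\end{Proof}

For $k<j\le n-k$, let $Q_j=B_k(v_j)\setminus V(W)$. The ball $B_k(v_j)$ contains $2k+1$ vertices of $W$, so $|Q_j|\le M-2k-1$. We call $j$ \textit{good} if $|Q_j|\le M-2k-2$, or if $Q_j$ contains two vertices at distance greater than $k$.

\begin{Claim}\label{good}
If $j>k$ and $j+2(k+1)\le n-k$, then one of $j$, $j+(k+1)$ and $j+2(k+1)$ is good.
\end{Claim}

\begin{Proof}
Suppose not. Then $Q=Q_j$, $Q'=Q_{j+k+1}$ and $Q''=Q_{j+2k+2}$ are cliques of $G^k$, each of size $M-2k-1$.

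The path $W$ is induced and $v_{j+2}$ has degree at least $3$, so $v_{j+2}$ has a neighbor $w\notin V(W)$. We have $d(w,v_j)\le3\le k$ and $d(w,v_{j+k+1})\le k$. Thus $w$ lies in both cliques $Q$ and $Q'$, and so $Q\cup Q'\subseteq B_k(w)$. This ball also contains the $2k-1$ vertices $v_{j+3-k},\ldots,v_{j+k+1}$. Hence $|Q\cup Q'|\le M-2k+1$, and $|Q'\setminus Q|\le2$. The same argument for $Q'$ and $Q''$ gives $|Q'\setminus Q''|\le2$.

Since $d(v_j,v_{j+2k+2})>2k$, the sets $Q$ and $Q''$ are disjoint. Therefore $M-2k-1=|Q'|\le4$. But $M\ge3\cdot2^k-2>2k+5$, a contradiction.
\end{Proof}

By Claim~\ref{good}, we can choose good indices
$$j_1\in\{t(k+1):t=1,2,3\},\qquad
j_{h+1}\in\{j_h+\rho_{h+1}-\rho_h+t(k+1):t=4,5,6\}$$
for $h=1,\ldots,m-1$ in turn. The claim applies each time, since every candidate is at most
$$3(k+1)+6(k+1)(m-1)+(k-1)=n-2k-4 .$$
The set $I=\{j_1,\ldots,j_m\}$ is admissible, and any two of its elements differ by more than $4k$.

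For each $j\in I$ with $|Q_j|=M-2k-1$, choose $p_j,q_j\in Q_j$ with $d(p_j,q_j)>k$. Color them from their lists so that
\begin{equation}\label{pair}
\big|\{\varphi(p_j),\varphi(q_j)\}\cap L(v_j)\big|\le1 .
\end{equation}
This is possible: either their lists share a color, or the union of their lists is larger than $L(v_j)$. Let $X$ be the set of all vertices in these pairs. Vertices of different pairs are at distance greater than $2k$. So $\varphi$ is proper on $G^k[X]$, and $X$ is an independent set of $G^k$.

\begin{Claim}\label{greedy}
The coloring $\varphi$ extends to an $L$-coloring of $G^k-V(W)$.
\end{Claim}

\begin{Proof}
Color the vertices outside $X\cup V(W)$ greedily, in nonincreasing order of their distance from $W$. Let $u$ be the current vertex, at distance $d$ from $W$. It suffices to find $k$ uncolored vertices in $B_k(u)\setminus\{u\}$, for then at most $M-k-1$ colors are forbidden at $u$. If $d=1$, then $B_k(u)$ contains $k$ vertices of $W$. So let $d\ge2$.

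Let $U$ be a shortest path from $u$ to $W$. Some end of $W$ is at distance at least $k$ from $u$. Let $a_0a_1a_2\cdots$ be a shortest path from $a_0=u$ to this end in $G[V(U)\cup V(W)]$. It is an induced path of $G$ of length at least $k$. The vertices $a_1,\ldots,a_k$ are closer to $W$ than $u$ is, and $a_2$ is at distance $d-2$ from $W$.

Since $a_2$ has degree at least $3$, it has a neighbor $b\notin\{a_0,\ldots,a_k\}$. Then $b$ is also closer to $W$ than $u$ is, and $d(u,b)\le3\le k$. The $k+1$ vertices $a_1,\ldots,a_k,b$ lie in $B_k(u)\setminus\{u\}$ and form a clique of $G^k$. At most one of them belongs to $X$, and the others are uncolored.
\end{Proof}

It remains to color $W$. The ball $B_k(v_i)$ contains $k+\mu_i+1$ vertices of $W$, so it contains at most $M-k-\mu_i-1$ colored vertices. Hence $|S(v_i)|\ge\mu_i+1$ for every $i$. If $i\in I$, then either $|Q_i|\le M-2k-2$ or (\ref{pair}) holds, and in both cases $|S(v_i)|\ge k+2$. Thus $|S(v_i)|>e_i$ for every $i$. By Claim~\ref{coef} and Corollary~\ref{CN1}, $G^k$ has an $L$-coloring. This proves Theorem~\ref{key}.

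\section{The proof of Theorem \ref{exp}}

Put $M=M_k$ and $s=\lfloor\sqrt{M_r}\rfloor-2$. Since $M_r\ge4$, we have $s\ge0$. The case $s=0$ is the greedy bound, so assume $s\ge1$. Let all lists have size $M-s$. We will use the inequalities
$$2r+1\le k,\qquad s(s+3)\le M_r,\qquad M\ge4M_r .$$
The last one holds because $M_{t+1}=(\Delta-1)M_t+2$ and $k-r\ge2$.

\begin{Claim}\label{ball}
If $d(u,v)+r\le k$, then $|B_k(u)\setminus B_r(v)|\le M-M_r$.
\end{Claim}

\begin{Proof}
The non-backtracking walks of $G$ that start at $u$ form a tree, in which each walk is joined to its extensions by one edge. This tree has maximum degree at most $\Delta$, so we may regard it as a subtree of the infinite $\Delta$-regular tree $T$. The map that sends a walk to its last vertex does not increase distances.

For each $x\in V(G)$, fix a shortest $u$--$x$ path $\tilde x$, viewed as a vertex of $T$. If $x\in B_k(u)\setminus B_r(v)$, then $\tilde x$ lies in the ball of radius $k$ about $\tilde u$ in $T$, but not in the ball of radius $r$ about $\tilde v$. The first ball contains the second, and their sizes are $M$ and $M_r$.
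\end{Proof}

\begin{Claim}\label{clique}
Every clique of $G^k$ has at most $M-M_r$ vertices.
\end{Claim}

\begin{Proof}
Suppose that $Q$ is a larger clique. Let $v$ be a vertex with $d(q,v)\le r+1$ for some $q\in Q$. Since $Q\subseteq B_k(q)$ and $2r+1\le k$, Claim~\ref{ball} shows that $Q$ meets $B_r(v)$. So no vertex is at distance exactly $r+1$ from $Q$. As $G$ is connected, every vertex is within distance $r$ of $Q$. Then the diameter of $G$ is at most $k+2r<2k$, a contradiction.
\end{Proof}

Fix a vertex $v_0$ and a set $R=\{u_1,\ldots,u_t\}\subseteq B_r(v_0)$, where $t=\min\{s,|B_r(v_0)|\}$. For each $i$ with $|B_k(u_i)|>M-s$, we precolor $s+1-i$ pairs of vertices in $B_k(u_i)\setminus R$, so that each of these pairs uses at most one color of $L(u_i)$. All pairs are disjoint, and they contain at most $s(s+1)$ vertices in total.

The pairs are chosen one at a time. Let $X$ be the set of vertices precolored so far, and suppose that $u_i$ needs another pair. Then
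$$|B_k(u_i)\setminus(R\cup X)|>M-s(s+3)\ge M-M_r .$$
By Claim~\ref{clique}, this set contains two vertices $p,q$ with $d(p,q)>k$. Since $M-s>2s(s+1)$, each of $L(p)$ and $L(q)$ has more than $(M-s)/2$ colors that are not used on $X$. If they share such a color, give it to both $p$ and $q$. Otherwise one of these colors lies outside $L(u_i)$. Give it to the vertex whose list contains it, and give the other vertex any color of its list that is not used on $X$.

Now let $X$ be the set of all precolored vertices. We color the other vertices greedily in three stages.

First, color the vertices outside $B_r(v_0)\cup X$ in nonincreasing order of their distance from $v_0$. Let $u$ be the current vertex. On a shortest $u$--$v_0$ path, take the vertex $v$ with $d(u,v)=\min\{d(u,v_0),k-r\}$. Since $d(u,v_0)>r$ and $k-r>r$, every vertex of $B_r(v)$ is closer to $v_0$ than $u$ is. So $u\notin B_r(v)$, and all colored vertices of $B_r(v)$ lie in $X$. By Claim~\ref{ball}, the number of colored vertices in $B_k(u)$ is at most
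$$M-M_r-1+s(s+1)<M-s .$$

Second, color the vertices of $B_r(v_0)\setminus(R\cup X)$. If $u$ is such a vertex, then $|R|=s$ and $R\subseteq B_k(u)\setminus\{u\}$. The vertices of $R$ are uncolored, so at most $M-s-1$ colors are forbidden at $u$.

Third, color $u_t,u_{t-1},\ldots,u_1$ in this order. If $|B_k(u_i)|\le M-s$, then $u_i$ has fewer than $M-s$ neighbors in $G^k$. Otherwise, its neighbors $u_1,\ldots,u_{i-1}$ are uncolored, and each of its $s+1-i$ pairs forbids at most one color of $L(u_i)$. So the number of forbidden colors in $L(u_i)$ is at most
$$(M-1)-(i-1)-(s+1-i)=M-s-1 .$$

A color is available at every step, so $G^k$ has an $L$-coloring. This proves Theorem~\ref{exp}.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, \textit{Combin. Probab. Comput.} 8 (1999), 7--29.

\bibitem{BB} M. Bonamy and N. Bousquet, Brooks' theorem on powers of graphs, \textit{Discrete Math.} 325 (2014), 12--16.

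\bibitem{CK} D. W. Cranston and S.-J. Kim, List-coloring the square of a subcubic graph, \textit{J. Graph Theory} 57 (2008), 65--87.

\bibitem{CR} D. W. Cranston and L. Rabern, Painting squares in $\Delta^2-1$ shades, \textit{Electron. J. Combin.} 23(2) (2016), \#P2.50.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \textit{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Lovasz} L. Lov\'asz, Three short proofs in graph theory, \textit{J. Combin. Theory Ser. B} 19 (1975), 269--271.

\bibitem{MS} M. Miller and J. \v{S}ir\'a\v{n}, Moore graphs and beyond: a survey of the degree/diameter problem, \textit{Electron. J. Combin.}, Dynamic Survey DS14.

\bibitem{Pierron} T. Pierron, A Brooks-like result for graph powers, arXiv:1912.11181.

\bibitem{PW} A. Prowse and D. R. Woodall, Choosability of powers of circuits, \textit{Graphs Combin.} 19 (2003), 137--144.

\bibitem{TB} Y. Tang and Z. Bi, Strong list-chromatic index of subcubic graphs is at most 10, arXiv:2507.11927.

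\bibitem{Vizing} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), \textit{Diskret. Analiz} 29 (1976), 3--10.

\end{thebibliography}

\end{document}
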